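\documentclass[11pt,a4paper]{report}
\usepackage{theorem}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\theorembodyfont{\rmfamily}
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newcommand{\qua}{\nopagebreak\hspace*{\fill}$\Box$}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\NNN}{\mathbb{N}}

\title{Tumarkin's problem for asymptotic dimension\\ and Nagata dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a proper metric space of infinite asymptotic dimension all of whose subspaces have asymptotic dimension $0$ or $\infty$. This settles the large-scale version of Tumarkin's problem for proper metric spaces. The examples of Yamauchi exclude the finite dimensions above one, but not dimension one.

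\bigskip

We show that our space has property~A, and that every infinite-dimensional Banach space contains a coarse copy of it.

\bigskip

We construct a locally finite hyperbolic graph whose subspaces have exactly the asymptotic dimensions $0$, $1$ and $\infty$. For a geodesic space of infinite asymptotic dimension this is the smallest possible set of values.

\bigskip

We solve the corresponding problem for Nagata dimension, both by a metric continuum and by a space of bounded geometry. Our example for asymptotic dimension does not have bounded geometry, and we do not know whether there is one that does.
\end{abstract}

\chapter{Subspaces of infinite-dimensional spaces}

\section{Dimension via colourings}

We describe the two dimensions under consideration in terms of chains and colourings. For the equivalence with the definitions by covers, compare \cite{BD} and \cite{LS}. Throughout, $\NNN=\{0,1,2,\ldots\}$. Subspaces are non-empty and carry the restricted metric.

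\begin{defn}[chains and colourings]
Let $A$ be a metric space and $r>0$.
\begin{itemize}
\item An \emph{$r$-chain} is a finite sequence in $A$ whose consecutive terms have distance at most $r$. Two points lie in the same \emph{$r$-component} of $A$ if some $r$-chain in $A$ contains both.
\item An \emph{$n$-colouring} of $A$ is a map from $A$ to a set with at most $n$ elements. A chain is \emph{monochromatic} if all its terms have the same colour. To colour a chain means to colour the set of its terms.
\end{itemize}
\end{defn}

\begin{defn}[asymptotic dimension and Nagata dimension]
Let $A$ be a metric space and $n\in\NNN$.
\begin{itemize}
\item $\asdim A\leq n$ if for each $r>0$ there are $D>0$ and an $(n+1)$-colouring of $A$ whose monochromatic $r$-chains have diameter at most $D$.
\item $\dim_N A\leq n$ if, in addition, one can take $D=cr$ with $c$ independent of $r$.
\end{itemize}
Each dimension is the least such $n$, or $\infty$ if there is none. We call $A$ \emph{infinite-dimensional at scale $r$} if every colouring of $A$ with finitely many colours has monochromatic $r$-chains of arbitrarily large diameter.
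\end{defn}

\begin{rem}\label{basic}
We have $\asdim A>0$ if and only if, for some integer $r\geq1$, the $r$-chains in $A$ have unbounded diameter. A space which is infinite-dimensional at some scale has infinite asymptotic dimension. It also fails the asymptotic property~C of \cite{Dran}.
\end{rem}

\section{Tumarkin's problem}

Tumarkin asked whether every infinite-dimensional compact metric space has closed subsets of positive finite covering dimension. Henderson \cite{Hen} gave a counterexample, and Walsh \cite{Wal} gave one which has no such subsets at all. For simpler constructions see \cite{RSW} and \cite{Lev}.

The same question for asymptotic dimension is tied to Problem~1 of \cite{Dran}, on the dimension of the Higson corona. The strongest earlier result known to us is due to Yamauchi.

\begin{thm}[\cite{Yam}]
Every subspace of a coarse disjoint union of a sequence of finite connected graphs with girth tending to infinity has asymptotic dimension $0$, $1$ or $\infty$.
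\end{thm}

Such a union contains arbitrarily long geodesic segments unless it is zero-dimensional, and a sparse union of these segments has asymptotic dimension one. We remove this last value.

\begin{thm}\label{mainX}
There is a metric space $X$ with integer distances and finite balls which has the following properties.
\begin{enumerate}
\item[(1)] $\asdim X=\infty$.
\item[(2)] Every subspace of $X$ has asymptotic dimension $0$ or $\infty$. In the second case it is infinite-dimensional at some scale.
\item[(3)] $X$ has property~A.
\end{enumerate}
\end{thm}

\begin{thm}\label{mainY}
There is a connected, locally finite, Gromov hyperbolic graph $Y$ with $\asdim Y=\infty$, all of whose subspaces have asymptotic dimension $0$, $1$ or $\infty$.
\end{thm}

\begin{thm}\label{mainZ}
There is a compact connected metric space $(Z,\sigma)$ with $\dim_N(Z,\sigma)=\infty$, all of whose subspaces have Nagata dimension $0$ or $\infty$.
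\end{thm}

In these theorems a subspace may look different at different scales, and it may be finite at each of them. So we need a statement about finite chains, with constants that do not depend on the chain. Chapter~\ref{chZ} provides a continuum $Z$ for which such a statement holds, together with a sequence of scales adapted to the constants. The graph $Y$ is built from nets of $Z$ at these scales, $X$ is a union of layers of $Y$, and $\sigma$ is a metric on $Z$ in which the scales form a geometric sequence.

\chapter{A continuum whose fine chains have large dimension}\label{chZ}

\section{Construction of the continuum}

Let $Q=[0,1]^{\NNN}$ be the Hilbert cube with the metric
$$\rho(x,y):=\max_{i\in\NNN}\,2^{-i}|x_i-y_i|\ .$$
For $s\in\NNN$ and $e\in\{0,1\}$ let $F_s^e:=\{x\in Q\mid x_s=e\}$. We say that a function $g\colon Q\to\RRR$ is \emph{adapted to $s$} if it is continuous, $g\leq0$ on $F_s^0$ and $g\geq0$ on $F_s^1$.

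\begin{lemma}\label{PM}
If $g_s$ is adapted to $s$ for every $s\in\NNN$, then the functions $g_s$ have a common zero.
\end{lemma}
\textbf{Proof.}
The Poincar\'e--Miranda theorem is the same statement for a finite-dimensional cube. It gives a common zero of $g_0,\ldots,g_N$ in $[0,1]^{N+1}\times\{0\}\subseteq Q$ for each $N$. Now use compactness of $Q$.
\qua

\bigskip

The following construction is a variant of the method of Rubin, Schori and Walsh \cite{RSW}. We take from them the idea of listing systems of separators along one coordinate, so that a set which moves in this coordinate has to meet all of them. We list Lipschitz functions, because their compactness will give uniform constants.

Let $T$ be the countable set of triples $\tau=(i,I,n)$, where $i\in\NNN$, $n\geq1$ is an integer, and $I\subseteq(0,1)$ is a non-empty open interval with rational endpoints. We make the following choices.
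\begin{itemize}
\item Choose pairwise disjoint sets $S_\tau\subseteq\NNN\setminus\{0\}$ such that $S_{(i,I,n)}$ has $n$ elements.
\item Let $\mathcal{L}_\tau$ be the set of maps $f=(f_s)_{s\in S_\tau}\colon Q\to[-1,1]^{S_\tau}$ such that each $f_s$ is $2$-Lipschitz and adapted to $s$. By the Arzel\`a--Ascoli theorem, $\mathcal{L}_\tau$ is compact for the norm $\|f\|=\max_{s,x}|f_s(x)|$. Choose a dense sequence $(f^{\tau,m})_{m\in\NNN}$ in $\mathcal{L}_\tau$.
\item For $\tau=(i,I,n)$ choose pairwise disjoint, non-empty open intervals $I_{\tau,m}\subseteq I$, where $m\in\NNN$.
\end{itemize}
Let $Z'$ be the set of those $x\in Q$ which satisfy
\begin{equation}\label{defZ}
x_i\in I_{\tau,m}\quad\Longrightarrow\quad f^{\tau,m}(x)=0
\end{equation}
for all $\tau=(i,I,n)\in T$ and all $m\in\NNN$. Each of these conditions is closed, so $Z'$ is compact.

\begin{lemma}
Some connected component of $Z'$ meets both $F_0^0$ and $F_0^1$.
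\end{lemma}
\textbf{Proof.}
Suppose not. In a compact metric space, two closed sets which meet no common component are separated by a clopen set. Thus $Z'$ is a disjoint union of compact sets $K_0$ and $K_1$ with $Z'\cap F_0^e\subseteq K_e$. The closed sets $K_0\cup F_0^0$ and $K_1\cup F_0^1$ are disjoint. Choose a continuous function $g_0$ on $Q$ which equals $-1$ on the first and $1$ on the second.

For $\tau=(i,I,n)$ and $s\in S_\tau$ put
$$g_s(x):=\sum_{m\in\NNN}2^{-m}\,\dist(x_i,\RRR\setminus I_{\tau,m})\,f_s^{\tau,m}(x)\ .$$
The series converges uniformly. For all remaining $s\geq1$ put $g_s:=0$. Each $g_s$ is adapted to $s$, so Lemma~\ref{PM} gives a common zero $x$.

If $x_i\in I_{\tau,m}$, then the distance factor is positive in the $m$-th summand and zero in all others. Hence $f^{\tau,m}(x)=0$. This shows $x\in Z'$. But then $g_0(x)=\pm1$, a contradiction.
\qua

\begin{defn}
Let $Z$ be such a component. It is compact and connected, and its diameter with respect to $\rho$ is $1$.
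\end{defn}

\begin{lemma}\label{uniform}
For $0<\varepsilon<1$ and $n\geq1$ there is $\beta=\beta(\varepsilon,n)>0$, and for every $\eta>0$ there is $\gamma=\gamma(\varepsilon,n,\eta)>0$, such that the following holds. If $C$ is the set of terms of a $\gamma$-chain in $Z$ of diameter greater than $\varepsilon$, then every $n$-colouring of $C$ has a monochromatic $\eta$-chain of diameter greater than $\beta$.
\end{lemma}
Note that $\beta$ does not depend on $\eta$.

\bigskip

\noindent\textbf{Proof.}
We first fix the constants. Take an integer $q\geq2/\varepsilon$. Let $T_0\subseteq T$ be the finite set of triples $(i,I,n)$ with the given $n$, with $2^{-i}>\varepsilon$, and with $I=(\frac{a}{q},\frac{a+1}{q})$ for some $a\in\{0,\ldots,q-1\}$. Let $N$ be the largest element of $\bigcup_{\tau\in T_0}S_\tau$ and put $\beta:=2^{-N}/3$.

Given $\eta$, put $\theta:=\min\{\eta,\beta\}$. By compactness there is $M$ such that, for all $\tau\in T_0$ and $f\in\mathcal{L}_\tau$, we have $\|f-f^{\tau,m}\|<\theta$ for some $m\leq M$. Choose $\gamma>0$ such that $2^i\gamma$ is smaller than the length of $I_{\tau,m}$ for all $\tau=(i,I,n)\in T_0$ and $m\leq M$.

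Now let $C$ be as in the statement. There are $x,y\in C$ and $i\in\NNN$ with $2^{-i}|x_i-y_i|>\varepsilon$. Hence there is $\tau=(i,I,n)\in T_0$ such that $I$ lies between $x_i$ and $y_i$. Each step of the chain changes the $i$-th coordinate by at most $2^i\gamma$. So this coordinate visits each of the intervals $I_{\tau,0},\ldots,I_{\tau,M}$. By (\ref{defZ}), each of the maps $f^{\tau,0},\ldots,f^{\tau,M}$ has a zero in $C$. The choice of $M$ gives
\begin{equation}\label{small}
\min_{z\in C}\ \max_{s\in S_\tau}|f_s(z)|<\theta\qquad\text{for all }f\in\mathcal{L}_\tau\ .
\end{equation}

Suppose that $C$ has an $n$-colouring whose monochromatic $\eta$-chains have diameter at most $\beta$. Use $S_\tau$ as the set of colours, and let $C_s$ be the set of points of colour $s$. On each $\eta$-component of $C_s$ the $s$-th coordinate varies by at most $2^s\beta\leq\frac13$.

Let $A_s$ be the union of $F_s^0$ and of those $\eta$-components of $C_s$ which contain a point $z$ with $z_s\leq\frac13$. Let $B_s$ be the union of $F_s^1$ and of the other $\eta$-components. We have $z_s\leq\frac23$ on $A_s$ and $z_s>\frac13$ on $B_s$. Thus $\rho(A_s,F_s^1)\geq\beta$ and $\rho(B_s,F_s^0)\geq\beta$. Different $\eta$-components have distance greater than $\eta$. Altogether $\rho(A_s,B_s)\geq\theta$. The function
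$$f_s(z):=\min\{\rho(z,A_s),\theta\}-\min\{\rho(z,B_s),\theta\}$$
is therefore $2$-Lipschitz, equal to $-\theta$ on $A_s$, and equal to $\theta$ on $B_s$. So $f=(f_s)_{s\in S_\tau}$ belongs to $\mathcal{L}_\tau$, and $|f_s|=\theta$ on $C_s$. This contradicts (\ref{small}).
\qua

\section{Choosing the scales}

We define numbers $\delta_0>\delta_1>\cdots>0$ and finite sets $V_0\subseteq V_1\subseteq\cdots\subseteq Z$. Start with $\delta_0:=1$ and $\delta_1:=\frac14$. Suppose that $k\geq1$ and that $\delta_0,\ldots,\delta_k$ have been defined. Choose a finite set $V_{k-1}\subseteq Z$, containing the earlier sets, such that every point of $Z$ is within distance $\delta_k$ of $V_{k-1}$. Then choose $\delta_{k+1}>0$ so small that
\begin{enumerate}
\item[(a)] $\delta_{k+1}\leq\delta_k/4$,
\item[(b)] $\delta_{k+1}\leq\beta(\delta_k,k)$,
\item[(c)] $\delta_{k+1}\leq\gamma(\delta_j,j,\delta_k)$ for $1\leq j\leq k$, and
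\item[(d)] $k\cdot|V_{k-1}|\cdot\delta_{k+1}\leq\delta_k$.
\end{enumerate}

\begin{defn}
For $x,y\in Z$ put
$$w(x,y):=\sup\{k\in\NNN\mid\rho(x,y)\leq\delta_k\}\ \in\NNN\cup\{\infty\}\ .$$
\end{defn}
Thus $w(x,y)\geq k$ means $\rho(x,y)\leq\delta_k$. Condition (a) implies
\begin{equation}\label{ultra}
w(x,z)\geq\min\{w(x,y),w(y,z)\}-1\ .
\end{equation}

\begin{rem}\label{nets}
The open balls of radius $2\delta_{k+1}$ around the points of $V_k$ cover the connected space $Z$. Hence any two points of $V_k$ are joined by a $\delta_k$-chain in $V_k$. Moreover, $V_k$ has diameter at least $1-2\delta_{k+1}>\delta_1$. So it contains points $x,y$ with $w(x,y)=0$.
\end{rem}

\begin{prop}\label{key}
Let $1\leq j\leq k$. Let $C$ be the set of terms of a finite sequence in $Z$ whose consecutive terms satisfy $w\geq k+1$. Assume that $w(x,y)<j$ for some $x,y\in C$. Then for every $j$-colouring of $C$ there are points $y_0,\ldots,y_L\in C$ of one colour such that
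$$w(y_{t-1},y_t)\geq k\quad\text{for }1\leq t\leq L\qquad\text{and}\qquad w(y_0,y_L)\leq j\ .$$
\end{prop}
\textbf{Proof.}
The sequence is a $\delta_{k+1}$-chain of diameter greater than $\delta_j$. By (c) we may apply Lemma~\ref{uniform} with $\varepsilon=\delta_j$, $n=j$ and $\eta=\delta_k$. We get a monochromatic $\delta_k$-chain of diameter greater than $\beta(\delta_j,j)$, and $\beta(\delta_j,j)\geq\delta_{j+1}$ by (b). Take the part of this chain between two terms of maximal distance.
\qua

\chapter{Asymptotic dimension}

\section{A hyperbolic graph}

The following graph is a hyperbolic approximation of $Z$ of the kind described in Chapter~6 of \cite{BS}, except that our scales $\delta_k$ replace the usual geometric sequence.

\begin{defn}
For $k\in\NNN$ we call $Y_k:=V_k\times\{k\}$ the $k$-th \emph{layer}. Let $Y$ be the graph with vertex set $\bigcup_{k\in\NNN}Y_k$ in which distinct vertices $(x,j)$ and $(y,k)$ are adjacent if
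$$|j-k|\leq1\qquad\text{and}\qquad\rho(x,y)\leq\delta_{\min\{j,k\}}\ .$$
We write $d$ for the graph metric. For $p=(x,j)$ and $q=(y,k)$ put
$$\mu(p,q):=\min\{j,k,w(x,y)\}\ .$$
\end{defn}
The layers are finite, so $Y$ is locally finite. Every subset of the geometric realization is at Hausdorff distance at most $1$ from a set of vertices. Hence it suffices to consider subspaces which consist of vertices.

\begin{lemma}\label{distance}
For $p=(x,j)$ and $q=(y,k)$ we have
$$\big|\,d(p,q)-\big(j+k-2\mu(p,q)\big)\big|\leq3\ .$$
In particular, $Y$ is connected.
\end{lemma}
\textbf{Proof.}
Write $\mu=\mu(p,q)$. For $h\leq j$ choose $x^h\in V_h$ with $\rho(x,x^h)\leq\delta_{h+1}$, taking $x^j=x$. By (a), the vertices $(x^h,h)$ form a path. Choose points $y^h$ for $h\leq k$ in the same way.

If $\mu=0$, we use that $(x^0,0)$ and $(y^0,0)$ are equal or adjacent. If $\mu\geq1$, put $h=\mu-1$. Then $\rho(x^h,y^h)\leq3\delta_\mu\leq\delta_h$, so $(x^h,h)$ and $(y^h,h)$ are equal or adjacent. In both cases $d(p,q)\leq j+k-2\mu+3$.

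For the other inequality, consider a path of length $n$ from $p$ to $q$ and put $m:=\lceil(j+k-n-1)/2\rceil$. We claim that $\mu\geq m-1$, which gives $n\geq j+k-2\mu-3$. We may assume $m\geq1$. Since $n\geq|j-k|$, we have $m\leq\min\{j,k\}$.

For $1\leq t\leq n$, both ends of the $t$-th edge lie in layers of index at least
$$e_t:=\max\{j-t,\ k-n+t-1\}\geq m\ .$$
Each integer equals $e_t$ for at most two values of $t$. Therefore
$$\rho(x,y)\leq\sum_{t=1}^n\delta_{e_t}\leq2\sum_{e\geq m}\delta_e\leq\tfrac83\,\delta_m\leq\delta_{m-1}\ .$$
So $w(x,y)\geq m-1$, and the claim follows.
\qua

\begin{cor}\label{hyperbolic}
The graph $Y$ is Gromov hyperbolic.
\end{cor}
\textbf{Proof.}
Fix $o\in Y_0$. A vertex of $Y_j$ has distance $j$ or $j+1$ from $o$. By Lemma~\ref{distance}, the Gromov product $(p|q)=\frac12\big(d(o,p)+d(o,q)-d(p,q)\big)$ lies between $\mu(p,q)-\frac32$ and $\mu(p,q)+\frac52$. Inequality (\ref{ultra}) remains true with $\mu$ in place of $w$. Hence $(p|p')\geq\min\{(p|q),(q|p')\}-5$ for all vertices $p,q,p'$.
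\qua

\section{Proofs of Theorems~\ref{mainX} and~\ref{mainY}}

\subsection*{Step 1: Chains in annuli}

An \emph{annulus of width $r$} is a set of the form $Y_a\cup\cdots\cup Y_{a+r}$ with $a\in\NNN$.

\begin{lemma}\label{annulus}
Let $A\subseteq Y$ and let $r\geq1$ be an integer. Assume that $A$ contains $r$-chains of arbitrarily large diameter, each of which lies in some annulus of width $r$. Then $A$ is infinite-dimensional at scale $4r+7$.
\end{lemma}
\textbf{Proof.}
Let an $n$-colouring of $A$ and an integer $D\geq1$ be given. Take an $r$-chain in $A\cap(Y_a\cup\cdots\cup Y_{a+r})$ of diameter at least $4r+2D+2n+9$. Put
$$k:=a-r-2\qquad\text{and}\qquad j:=k-D\ .$$
We check the hypotheses of Proposition~\ref{key} for the projection of this chain to $Z$.

By Lemma~\ref{distance}, consecutive terms satisfy $\mu\geq a-\frac{r+3}{2}\geq k+1$. So their projections satisfy $w\geq k+1$. For two terms $p,q$ of maximal distance, the same lemma gives
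$$4r+2D+2n+9\leq2(a+r)-2\mu(p,q)+3\ ,$$
that is, $\mu(p,q)\leq j-n-1$. As $\mu\geq0$, we get $n<j\leq k$. As $\mu(p,q)<j<a$, the projections of $p$ and $q$ satisfy $w<j$.

For each point of the projected chain choose one term of the original chain above it, and give the point the colour of that term. Proposition~\ref{key} now yields vertices $q_0,\ldots,q_L\in A$ of one colour, all in our annulus, with $\mu(q_{t-1},q_t)\geq k$ and $\mu(q_0,q_L)\leq j$. Using Lemma~\ref{distance} once more, we obtain
\begin{align*}
d(q_{t-1},q_t)&\leq2(a+r)-2k+3=4r+7\ ,\\
d(q_0,q_L)&\geq2a-2j-3=2r+2D+1>D\ .
\end{align*}
Since the colouring and $D$ were arbitrary, the lemma follows.
\qua

\subsection*{Step 2: Dimensions of subspaces}

\begin{defn}
Let $X:=\bigcup_{m\geq1}Y_{m^2}$, with the restriction of the metric $d$.
\end{defn}
The distances in $X$ are integers, and balls are finite. The layer $Y_{m^2}$ has distance at least $m$ from the rest of $X$.

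\bigskip

\noindent\textbf{Proof of Theorem~\ref{mainX}, parts (1) and (2).}
Let $A\subseteq X$ with $\asdim A>0$. For some integer $r\geq1$ there are $r$-chains in $A$ of arbitrarily large diameter. An $r$-chain in $X$ lies either in the finite set $\bigcup_{m\leq r}Y_{m^2}$ or in a single layer. So Lemma~\ref{annulus} applies to $A$. This proves (2).

By Remark~\ref{nets} and Lemma~\ref{distance}, the layer $Y_k$ contains a $1$-chain of diameter at least $2k-3$. Hence $\asdim X>0$, and (1) follows from (2).
\qua

\bigskip

\noindent\textbf{Proof of Theorem~\ref{mainY}.}
The graph $Y$ is connected, locally finite and hyperbolic, and it contains $X$. Let $A\subseteq Y$ have finite asymptotic dimension, and let $r\geq1$ be an integer. By Lemma~\ref{annulus} there is a bound $D$ for the diameters of those $r$-chains in $A$ which lie in an annulus of width $r$.

Colour $(x,j)\in A$ by the parity of $\lfloor j/r\rfloor$. A step of length at most $r$ changes $\lfloor j/r\rfloor$ by at most $1$. So $\lfloor j/r\rfloor$ is constant along a monochromatic $r$-chain, and such a chain has diameter at most $D$. Thus $\asdim A\leq1$.
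\qua

\subsection*{Step 3: Property A}

We recall the following notion of Yu. Compare \cite{Yu} and \cite{NY}.

\begin{defn}[property A]
A discrete metric space $X$ has \emph{property~A} if for all $r,\varepsilon>0$ there are $S>0$ and finite non-empty sets $B_p\subseteq X\times\NNN$, for $p\in X$, such that
\begin{itemize}
\item $d(p,q)\leq S$ whenever $(q,t)\in B_p$, and
\item $|B_p\mathbin{\triangle}B_q|<\varepsilon\,|B_p\cap B_q|$ whenever $d(p,q)\leq r$.
\end{itemize}
\end{defn}

\noindent\textbf{Proof of Theorem~\ref{mainX}, part (3).}
We may assume that $r\geq1$ is an integer. Choose $m_0\geq r$ with $m_0^2-r-3>1/\varepsilon$. To all points of the finite set $\bigcup_{m\leq m_0}Y_{m^2}$ we assign the same singleton. Every other layer of $X$ has distance greater than $r$ from its complement, so these layers can be treated separately.

Let $k=m^2$ with $m>m_0$, and put $i:=k-r-3$. Recall that $V_i\subseteq V_k$. For $p=(x,k)$ define
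$$B_p:=\big\{((v,k),t)\ \big|\ v\in V_i,\ t\in\NNN\setminus\{0\},\ t\,\delta_{i+2}\leq\delta_i-\rho(x,v)\big\}\ .$$
Every $v$ which occurs here satisfies $w(x,v)\geq i$. Hence $d(p,(v,k))\leq2r+9$ by Lemma~\ref{distance}. This bound does not depend on $k$.

Some $v\in V_i$ has $\rho(x,v)\leq\delta_{i+1}$, and therefore $\delta_i-\rho(x,v)\geq\delta_{i+1}$. Condition (d) gives $|B_p|\geq(i+1)|V_i|$.

Let $q=(y,k)$ with $d(p,q)\leq r$. Lemma~\ref{distance} gives $w(x,y)\geq k-r-1=i+2$, that is, $\rho(x,y)\leq\delta_{i+2}$. For each $v\in V_i$, the sets of admissible $t$ for $p$ and for $q$ thus differ in at most one element. So $|B_p\mathbin{\triangle}B_q|\leq|V_i|$ and $|B_p\cap B_q|\geq i\,|V_i|$. Since $1/i<\varepsilon$, this is the required estimate.
\qua

\section{Consequences}

\begin{cor}
Every infinite-dimensional Banach space $E$ has a subset of infinite asymptotic dimension all of whose subspaces have asymptotic dimension $0$ or $\infty$.
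\end{cor}
\textbf{Proof.}
A discrete metric space with property~A embeds coarsely into Hilbert space \cite{Yu}. Let $\varphi$ be such an embedding of $X$. By Dvoretzky's theorem \cite{Dvo}, the finite-dimensional span of $\varphi(Y_{m^2})$ admits a linear map $T_m$ to $E$ with $\|u\|\leq\|T_mu\|\leq2\|u\|$. Define $\psi:=T_m\circ\varphi+b_m$ on $Y_{m^2}$, where $b_m\in E$ is chosen so that the image has distance at least $m$ from the images of the earlier layers.

For each $R$, only finitely many pairs of points from different layers have distance at most $R$ in $X$, and only finitely many have images at distance at most $R$. Hence $\psi$ is a coarse embedding. Every subset of $\psi(X)$ has the same asymptotic dimension as its preimage.
\qua

\begin{cor}
For every $n\in\NNN$ there is a proper metric space whose subspaces have exactly the asymptotic dimensions $0,1,\ldots,n$ and $\infty$.
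\end{cor}
\textbf{Proof.}
Glue $X$ and $\ZZZ^n$ at one point. All the listed values occur. No other value does, because the asymptotic dimension of a union of two subspaces is the larger of their two dimensions \cite{BD}.
\qua

\chapter{Nagata dimension}

Let $\omega\colon[0,1]\to[0,1]$ be the function with $\omega(0)=0$ and $\omega(\delta_k)=2^{-k}$ which is affine on each interval $[\delta_{k+1},\delta_k]$. Denote its slope on this interval by $s_k$. Condition (a) gives
$$s_k\leq\frac{2^{-k-1}}{3\,\delta_{k+1}}<\frac{2^{-k-2}}{\delta_{k+1}}\leq s_{k+1}\ .$$
So $\omega$ is a concave homeomorphism, and $\sigma:=\omega\circ\rho$ is a metric on $Z$ which induces the given topology. It has diameter $1$, and for $k\in\NNN$
$$\sigma(x,y)\leq2^{-k}\quad\Longleftrightarrow\quad w(x,y)\geq k\ .$$

\begin{lemma}\label{nagata}
Let $n,D\geq1$ be integers. Consider an $r$-chain in $(Z,\sigma)$ of diameter greater than $2^{D+n+2}r$. There is $r'\geq r$ such that every $n$-colouring of this chain has a monochromatic $r'$-chain of diameter greater than $2^{D-1}r'$.
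\end{lemma}
\textbf{Proof.}
Let $k$ be the integer with $2^{-k-2}<r\leq2^{-k-1}$. Put $j:=k-D$ and $r':=2^{-k}$. The diameter of the chain is greater than $2^{n-j}$ and at most $1$. Hence $n<j\leq k$, and two of its terms satisfy $w<j$. Consecutive terms satisfy $w\geq k+1$. Proposition~\ref{key} gives a monochromatic $r'$-chain whose ends have distance greater than $2^{-j-1}=2^{D-1}r'$.
\qua

\bigskip

\noindent\textbf{Proof of Theorem~\ref{mainZ}.}
Let $A\subseteq Z$ with $\dim_N(A,\sigma)>0$. Then for every $c$ there are $r>0$ and an $r$-chain in $A$ of diameter greater than $cr$. Fix $n$ and let $D$ tend to infinity in Lemma~\ref{nagata}. We see that no constant works for $n$ colours at all scales. Since $n$ was arbitrary, $\dim_N(A,\sigma)=\infty$.

This applies to $A=Z$: being connected, $Z$ contains an $r$-chain of diameter $1$ for every $r>0$.
\qua

\bigskip

A discrete metric space has \emph{bounded geometry} if, for each $r$, the cardinalities of its balls of radius $r$ are bounded. If distinct points have distance at least $1$, scales below $1$ are irrelevant, and $\dim_N$ is the asymptotic Assouad--Nagata dimension.

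\begin{cor}\label{boundedgeom}
There is a metric space $W$ of bounded geometry, with distinct points at distance at least $1$, such that $\dim_NW=\infty$ and every subspace of $W$ has Nagata dimension $0$ or $\infty$.
\end{cor}
\textbf{Proof.}
Choose $t_1<t_2<\cdots$ such that $t_m\,\sigma(x,y)\geq m$ for distinct $x,y\in V_m$. In particular $t_m\geq m$. Let $W$ be the disjoint union of the spaces $W_m:=(V_m,t_m\sigma)$ for $m\geq1$, where points of $W_l$ and $W_m$ have distance $t_m$ if $l<m$. This is a metric, because $W_m$ has diameter at most $t_m$. A ball of radius $r$ is a single point or lies in $\bigcup_{m\leq r}W_m$. Thus $W$ has bounded geometry.

The union of the $W_m$ with $t_m\leq r$ has diameter at most $r$. Each other $W_m$ has distance greater than $r$ from its complement. So an $r$-chain of diameter greater than $r$ lies in a single $W_m$. Lemma~\ref{nagata} is invariant under rescaling the metric, and the proof of Theorem~\ref{mainZ} shows that subspaces of positive Nagata dimension have infinite Nagata dimension.

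By Remark~\ref{nets}, $W_m$ contains a $2^{-m}t_m$-chain of diameter greater than $t_m/2$. Hence $\dim_NW>0$.
\qua

\begin{rem}
For every $r$, a space of bounded geometry has a finite colouring in which distinct points at distance at most $r$ get different colours. So it is not infinite-dimensional at any scale. Consequently neither $X$ nor any of its subspaces of positive asymptotic dimension has bounded geometry, and our construction gives no analogue of Corollary~\ref{boundedgeom} for asymptotic dimension.
\end{rem}

\begin{question}
Does every metric space of bounded geometry and positive asymptotic dimension have a subspace of asymptotic dimension one?
\end{question}

\end{document}
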